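\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,scale=.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[A short proof of the cusp asymptotics]{A short proof of the cusp asymptotics for extreme solutions to Whitham-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ehrnstr\"om, M\ae hlen and Varholm on the leading-order behaviour of highest waves, and of their derivatives, in Whitham-type equations. The proof rests on the equation for the derivative, whose kernel is positive. For a logarithmic singularity this equation reduces to an ordinary differential equation, while for a homogeneous singularity the limit follows from one convexity inequality. Neither numerical estimates nor a H\"older bootstrap are needed. The argument covers the singularity $|x|^{s-1}$ for every $s\in(0,1)$, where the result was previously known for $s\geq 0.35$.
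\end{abstract}
\maketitle

\section{Introduction}

The \emph{Whitham equation}
\begin{equation}\label{eq:whitham}
  \partial_t\phi+\partial_x(K_W*\phi+\phi^2)=0,\qquad \hat K_W(\xi)=\sqrt{\frac{\tanh\xi}{\xi}},
\end{equation}
combines the linear dispersion of gravity water waves with a quadratic shallow-water nonlinearity \cite{Whitham67}. Its two-way counterpart is the \emph{bidirectional Whitham equation}
\begin{equation}\label{eq:bidirectional}
  \partial_t\phi+\partial_x(K_B*v+\phi v)=0,\qquad \partial_t v+\partial_x(\phi+v^2/2)=0,\qquad \hat K_B=\hat K_W^2.
\end{equation}
In both models the dispersion is weak enough to allow steady waves of greatest height, with singular crests. Finding the shape of such a crest corresponds to the Stokes conjecture for the full water-wave problem, which was settled in \cite{AFT,Plotnikov}.

Whitham predicted a square-root cusp for \eqref{eq:whitham} in \cite{Whitham74}. Ehrnstr\"om and Wahl\'en \cite{EW} constructed a highest periodic wave, and bounded its distance from the crest height above and below by multiples of $|x|^{1/2}$. Highest solitary waves were found in \cite{TWW,ENW}, and a highest periodic wave for \eqref{eq:bidirectional} in \cite{EJC}. Particular waves with exact asymptotics have also been constructed with computer assistance, in \cite{EGV} for \eqref{eq:whitham} and in \cite{Dahne} for the fractional KdV equations.

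The general result is due to Ehrnstr\"om, M\ae hlen and Varholm \cite{EMV}. For kernels with singularity $\log(1/|x|)$ or $|x|^{-1/2}$, they determined the leading-order behaviour of every extreme solution that is monotone near its crest, and that of its derivative. In the second case they derive two inequalities for a limit inferior and a limit superior, and solve this system with the help of numerical bounds on certain integrals. The derivative is then treated by a bootstrap in H\"older-type norms, and the two logarithmic limits by two further arguments. Lien \cite{Lien} has carried this method over to derivatives of all orders, and to the singularities $|x|^{s-1}$ with $s\in[0.35,1)$, using interval arithmetic. As explained in \cite[Section 2]{EMV}, the system of inequalities no longer determines the limit when $s$ is below about $1/3$.

Our purpose is to prove the theorem of \cite{EMV} more simply, under the same assumptions. One set of a priori bounds serves both types of kernel, and each case is then finished in about a page or less. The value of $s$ plays no role, so we obtain the whole range $s\in(0,1)$ at no extra cost. The idea is described in Section~\ref{sec:overview}, and the proof occupies Sections~\ref{sec:setup}--\ref{sec:hom}. It uses only elementary real analysis.

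\section{Background and overview}\label{sec:overview}

Following \cite{EMV}, we measure an even highest wave downwards from its crest. After scaling, the resulting function $u\geq0$ satisfies
\begin{equation}\label{eq:main}
  N(u(x))=\int_0^\infty \delta_x^2K(y)u(y)\dd y,\qquad x\geq 0,
\end{equation}
where
\[
  N(t)=(1+n(t))t^2,\qquad \delta_x^2K(y)=K(y+x)+K(y-x)-2K(y),
\]
and $n(0)=0$. The singular part $S$ of the kernel $K$ is one of
\[
  H_s(x)=|x|^{s-1}\quad(0<s<1),\qquad L(x)=\log(1/|x|).
\]
\emph{When $S=L$ we put $s=1$.} In either case
\begin{equation}\label{eq:Psi}
  S(\tau x-x)-S(\tau x+x)=x^{s-1}\Psi(\tau),\qquad \Psi(\tau)\coloneqq S(\tau-1)-S(\tau+1)>0,
\end{equation}
for $x,\tau>0$ with $\tau\neq1$.

The difficulty with \eqref{eq:main} is that $\delta_x^2K$ changes sign. If we formally differentiate, integrate by parts, and keep only the leading terms, we obtain instead
\begin{equation}\label{eq:model}
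  2u(x)u'(x)=x^s\int_0^\infty\Psi(\tau)u'(\tau x)\dd\tau,
\end{equation}
in which the kernel is positive. Apart from Lemma~\ref{lem:beta}, the rest of this section is an informal outline based on \eqref{eq:model}.

\subsection*{Homogeneous singularity (Whitham)}
Write $\beta_s\coloneqq\frac12B(s,s)$, where $B$ is the beta function. The next lemma says that $\beta_sx^s$ solves \eqref{eq:model}. It is a differentiated form of \cite[Lemma 2.1]{EMV}.

\begin{lemma}\label{lem:beta}
If $S=H_s$, then $p(\tau)\coloneqq\Psi(\tau)\tau^{s-1}/(2\beta_s)$ is a probability density on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $z>1$. The integral of $|\tau-1|^{s-1}\tau^{s-1}$ over $(0,1)$ is $B(s,s)$, and its integral over $(1,z)$ equals that of $(\tau+1)^{s-1}\tau^{s-1}$ over $(0,z-1)$. Hence
\[
  \int_0^z\Psi(\tau)\tau^{s-1}\dd\tau=B(s,s)-\int_{z-1}^z(\tau+1)^{s-1}\tau^{s-1}\dd\tau,
\]
and the last term vanishes as $z\to\infty$.
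\end{proof}

In terms of $g=u/(\beta_sx^s)$ and $h=u'/(s\beta_sx^{s-1})$, equation \eqref{eq:model} reads $gh=Ph$, where
\begin{equation}\label{eq:P}
  Pf(x)\coloneqq\int_0^\infty p(\tau)f(\tau x)\dd\tau
\end{equation}
is an average of dilates. Convexity of $z\mapsto z-\log z$ turns this equation into
\[
  (g-1)(h-1)\leq Pf-f,\qquad f=h-\log h.
\]
Now integrate against the dilation-invariant measure $\dd x/x$. The right-hand side contributes only boundary terms. Since $h=g+xg'/s$, the left-hand side is $(g-1)^2$ plus an exact derivative. Thus $\int(g-1)^2\dd x/x$ converges at the origin, and this forces $g\to1$.

\subsection*{Logarithmic singularity (Bidirectional Whitham)}
Here $\Psi(\tau)\sim2/\tau$ is not integrable at infinity, so the tail dominates in \eqref{eq:model}. This gives $uu'\approx xJ$, where $J(x)$ is the integral of $u'(y)/y$ from $x$ to a fixed point. It follows that $u/x$ and $u'$ are both close to $\sqrt J$. As $xJ'=-u'$, we find $-x(\sqrt J)'\approx\frac12$, and both limits can be read off.

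\subsection*{Relation to earlier arguments}
The positivity of $K(y-x)-K(y+x)$ is central already in \cite{EW}. The differentiated equation appears in \cite[Section 4.1]{EMV}, where it is used for the derivative in the logarithmic case once the behaviour of $u$ is known. From \cite{EMV} we also take the device, used in Lemma~\ref{lem:size}, of evaluating the equation where a quotient is extremal on $[a,\nu]$. Equation \eqref{eq:model} resembles the scale-invariant limit of Nekrasov's equation studied in \cite{AFT}. The convexity step is of the kind used in relative entropy methods \cite{MMP} and in the pointwise inequality of \cite{CC}, and Lemma~\ref{lem:slope} uses a standard truncation. What appears to be new is the application of such an inequality to $h$, with the convex function chosen so that the nonlinearity produces a square.

\section{Setup}\label{sec:setup}

The hypotheses are those of \cite{EMV}, except that every $s\in(0,1)$ is allowed in place of $s=1/2$.

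\begin{assumption}\label{ass:n}
We have $n\in C^1([0,\infty))$ and $n(0)=0$.
\end{assumption}

\begin{assumption}\label{ass:K}
The function $K$ is positive, even and integrable on $\R$, and convex on $(0,\infty)$. It can be written $K=S+R$, where $S=L$ or $S=H_s$ with $s\in(0,1)$, and where $R''\in L^1(\R)$ in the weak sense.
\end{assumption}

\begin{assumption}\label{ass:u}
The function $u$ is a bounded, continuous and nonnegative solution of \eqref{eq:main} on $[0,\infty)$, with $u(0)=0$. On some interval $(0,\nu]$ it is increasing and continuously differentiable.
\end{assumption}

\begin{main-theorem}
Let Assumptions~\ref{ass:n}--\ref{ass:u} hold. If $S=L$, then
\[
  \lim_{x\searrow0}\frac{u(x)}{x\log(1/x)}=\frac12\qquad\text{and}\qquad\lim_{x\searrow0}\frac{u'(x)}{\log(1/x)}=\frac12.
\]
If $S=H_s$, then
\[
  \lim_{x\searrow0}\frac{u(x)}{x^s}=\beta_s\qquad\text{and}\qquad\lim_{x\searrow0}\frac{u'(x)}{x^{s-1}}=s\beta_s.
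\]
For $s=1/2$, the last two limits are $\pi/2$ and $\pi/4$.
\end{main-theorem}

The theorem is the union of Propositions~\ref{prop:log}, \ref{prop:hom} and~\ref{prop:homder}.

\begin{remark}
From the monotonicity we need only that $u>0$ and $u'\geq0$ on $(0,\nu]$. It is therefore enough that $u$ be nondecreasing there and not identically zero on $[0,\infty)$. Indeed, if $[0,x]$ were a maximal interval of zeros with $x>0$, then \eqref{eq:main} would give $\int_x^\infty\delta_x^2K(y)u(y)\dd y=0$. This is impossible, because $\delta_x^2K(y)$ is nonnegative for $y>x$ and tends to $+\infty$ as $y\searrow x$.
\end{remark}

\subsection{Preliminaries}
We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants may depend on $K$, $n$, $u$ and $\nu$. By Assumption~\ref{ass:n} we have $N'(t)=2t+O(t^2)$ near zero. We may thus fix $\nu\leq1/e$ so small that
\[
  N(u)\asymp u^2\quad\text{and}\quad N'(u)\asymp u\qquad\text{on }(0,\nu].
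\]

For $x>0$ we have $S'(x)=-\alpha x^{s-2}$, where $\alpha=1-s$ if $S=H_s$ and $\alpha=1$ if $S=L$. On $(0,\nu]$ it is immediate that
\begin{gather}
  1\leq x^{s-1}\leq S(x),\qquad S(x/2)\leq2S(x),\qquad U(x)\coloneqq\int_0^xS(y)\dd y\asymp xS(x),\label{eq:S}\\
  \int_x^\nu y^{s-2}S(y)\dd y=\frac{S(x)^2-S(\nu)^2}{2\alpha}.\label{eq:Sint}
\end{gather}
The function $\Psi$ is locally integrable on $[0,\infty)$ and continuous except at $\tau=1$, and
\begin{equation}\label{eq:Psitail}
  \Psi(\tau)=2\alpha\tau^{s-2}+O(\tau^{s-4})\qquad\text{as }\tau\to\infty.
\end{equation}

By Assumption~\ref{ass:K}, the kernel $K$ decreases to zero on $(0,\infty)$, and $R$ is an even $C^1$ function with bounded derivative. For $x,y>0$, define
\[
  k(x,y)\coloneqq K(y-x)-K(y+x),\qquad G(x,y)\coloneqq\int_0^xk(z,y)\dd z=\int_{y-x}^yK-\int_y^{y+x}K.
\]
Both functions are nonnegative. Moreover, $G(x,\cdot)$ is absolutely continuous on $[0,\infty)$, vanishes at infinity, and satisfies
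\begin{equation}\label{eq:Gy}
  \partial_yG(x,y)=-\delta_x^2K(y).
\end{equation}
By convexity, $\delta_x^2K(y)\geq0$ for $y>x$. Finally, \eqref{eq:Psi} and the bound on $R'$ give
\begin{equation}\label{eq:k}
  k(x,y)=x^{s-1}\Psi(y/x)+O(x),
\end{equation}
uniformly in $y$.

\begin{lemma}\label{lem:G}
There are $c_0,C>0$ such that, for $x,y\in(0,\nu]$,
\[
  G(x,y)\leq Cx^2(x+y)^{s-2},\qquad\text{and}\qquad G(x,y)\geq x^2(c_0y^{s-2}-C)\quad\text{if }y\geq x.
\]
\end{lemma}
\begin{proof}
As in \eqref{eq:k}, we have $G(x,y)=x^s\Theta(y/x)+O(x^2)$, where
\[
  \Theta(\tau)=\int_0^1\bigl(S(\tau-t)-S(\tau+t)\bigr)\dd t.
\]
This function is continuous on $[0,\infty)$, positive on $(0,\infty)$, and asymptotic to $\alpha\tau^{s-2}$ at infinity. Hence $\Theta(\tau)\lesssim(1+\tau)^{s-2}$ for $\tau\geq0$, and $\Theta(\tau)\gtrsim\tau^{s-2}$ for $\tau\geq1$. Since $(x+y)^{s-2}\geq1$, both claims follow.
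\end{proof}

We can now state the rigorous version of \eqref{eq:model}.

\begin{lemma}\label{lem:equations}
For $x\in(0,\nu/2]$ we have
\begin{equation}\label{eq:integrated}
  N(u(x))=\int_0^\nu G(x,y)u'(y)\dd y-G(x,\nu)u(\nu)+T(x),
\end{equation}
where $0\leq T(x)\lesssim x^2$, and
\begin{equation}\label{eq:diff}
  N'(u(x))u'(x)=x^s\int_0^{\nu/x}\Psi(\tau)u'(\tau x)\dd\tau+O(x).
\end{equation}
\end{lemma}
\begin{proof}
Put $T(x)=\int_\nu^\infty\delta_x^2K(y)u(y)\dd y$. Integration by parts on $(0,\nu)$ in \eqref{eq:main}, using \eqref{eq:Gy} and $u(0)=0$, gives \eqref{eq:integrated} for all $x\in(0,\nu)$. Also $0\leq T(x)\leq\|u\|_\infty G(x,\nu)\lesssim x^2$.

Let $w\in L^1(\R)$ be the odd function that equals $u'$ on $(0,\nu)$ and vanishes beyond $\nu$. By Tonelli's theorem, the integral in \eqref{eq:integrated} equals $\int_0^x(K*w)(z)\dd z$. The function $K*w$ is continuous on $(0,\nu)$. To see this near a given point, split $w$ into a continuous, compactly supported part and an integrable part that vanishes near the point. For the first part use that $K\in L^1$, and for the second that $K$ is continuous and bounded outside each neighbourhood of zero.

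Since $|K'|$ is nonincreasing and integrable at infinity, $T$ may be differentiated under the integral sign, and
\[
  0\leq T'(x)=\int_\nu^\infty\bigl(K'(y+x)-K'(y-x)\bigr)u(y)\dd y\leq\|u\|_\infty k(x,\nu).
\]
As $k(x,\nu)=O(x)$ on $(0,\nu/2]$, differentiation of \eqref{eq:integrated} yields
\[
  N'(u(x))u'(x)=\int_0^\nu k(x,y)u'(y)\dd y+O(x).
\]
Inserting \eqref{eq:k} and using $\int_0^\nu|u'|=u(\nu)$, we obtain \eqref{eq:diff}.
\end{proof}

\subsection{A priori bounds}
Both upper bounds below rest on the same estimate. If $u\leq MU$ on $[x,\nu]$, then an integration by parts, followed by \eqref{eq:S} and \eqref{eq:Sint}, shows that
\begin{equation}\label{eq:I}
\begin{aligned}
  I(x)\coloneqq\int_0^\nu(x+y)^{s-2}u'(y)\dd y&\leq x^{s-2}u(x)+\int_x^\nu y^{s-2}u'(y)\dd y\\
  &=\nu^{s-2}u(\nu)+(2-s)\int_x^\nu y^{s-3}u(y)\dd y\lesssim MS(x)^2,
\end{aligned}
\end{equation}
with a constant independent of $M$ and $x$.

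\begin{lemma}\label{lem:size}
We have $u(x)\asymp xS(x)$ on $(0,\nu]$.
\end{lemma}
\begin{proof}
Let $M$ and $m>0$ be the maximum and minimum of $u/U$ on $[a,\nu]$, where $0<a<\nu$. We must bound them independently of $a$. On any fixed interval $[x_0,\nu]$, the quotient $u/U$ is continuous and positive. It is therefore enough to consider extrema attained in $(0,x_0]$, for a small $x_0\leq\nu/2$ that does not depend on $a$.

If $M$ is attained at $x\leq x_0$, then \eqref{eq:integrated}, Lemma~\ref{lem:G} and \eqref{eq:I} give
\[
  M^2x^2S(x)^2\lesssim N(u(x))\lesssim x^2(I(x)+1)\lesssim(M+1)x^2S(x)^2,
\]
so that $M\lesssim1$.

If $m$ is attained at $x\leq x_0$, then $r=u-mU$ is nonnegative on $[x,\nu]$ and vanishes at $x$. By \eqref{eq:Gy},
\[
  \int_x^\nu G(x,y)r'(y)\dd y-G(x,\nu)r(\nu)=\int_x^\nu\delta_x^2K(y)r(y)\dd y\geq0.
\]
In \eqref{eq:integrated} we discard $T(x)$ and the integral over $(0,x)$, both of which are nonnegative, and write $u=mU+r$ in what remains. With Lemma~\ref{lem:G} and \eqref{eq:Sint}, this gives
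\[
  N(u(x))\geq m\Bigl(\int_x^\nu G(x,y)S(y)\dd y-G(x,\nu)U(\nu)\Bigr)\geq mx^2\Bigl(\frac{c_0}{2\alpha}S(x)^2-C'\Bigr),
\]
where $C'$ is independent of $a$ and $x$. For small enough $x_0$, the right-hand side is $\gtrsim mx^2S(x)^2$. Since $N(u(x))\lesssim m^2x^2S(x)^2$, we conclude that $m\gtrsim1$.
\end{proof}

\begin{lemma}\label{lem:slope}
We have $u'(x)\lesssim S(x)$ on $(0,\nu]$.
\end{lemma}
\begin{proof}
Let $0<\varepsilon\leq1/2$. By \eqref{eq:Psitail}, $\Psi(\tau)$ is at most a multiple of $(1+\tau)^{s-2}$ for $|\tau-1|\geq\varepsilon$. These $\tau$ thus contribute at most a multiple of $xI(x)$ to \eqref{eq:diff}, and $xI(x)\lesssim xS(x)^2$ by Lemma~\ref{lem:size} and \eqref{eq:I}. Dividing \eqref{eq:diff} by $N'(u(x))\asymp xS(x)\geq x^s$, we find
\[
  u'(x)\leq C_\varepsilon S(x)+\int\kappa(\tau)u'(\tau x)\dd\tau,\qquad \kappa\coloneqq C\Psi\mathbf 1_{(1-\varepsilon,1+\varepsilon)},
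\]
for $x\in(0,\nu/2]$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that $\int\kappa\leq1/4$. Then choose $A\geq2C_\varepsilon$ so large that $f\coloneqq\max(u'-AS,0)$ vanishes on $[\nu/2,\nu]$.

For $\tau$ in the support of $\kappa$, \eqref{eq:S} gives $u'(\tau x)\leq f(\tau x)+2AS(x)$. Therefore
\[
  f(x)\leq\int\kappa(\tau)f(\tau x)\dd\tau\qquad\text{on }(0,\nu/2].
\]
Integrating in $x$, we obtain
\[
  \int_0^\nu f\leq\int\frac{\kappa(\tau)}{\tau}\dd\tau\int_0^\nu f\leq\frac12\int_0^\nu f.
\]
As $\int_0^\nu f\leq u(\nu)<\infty$, the continuous function $f$ vanishes identically.
\end{proof}

\section{Logarithmic kernel}\label{sec:log}

In this section $S=L$. The two limits are obtained together, and with an error term.

\begin{proposition}\label{prop:log}
Under Assumptions~\ref{ass:n}--\ref{ass:u} with $S=L$, both $u(x)/x$ and $u'(x)$ equal
\[
  \tfrac12\log(1/x)+O(\log\log(1/x))\qquad\text{as }x\searrow0.
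\]
\end{proposition}
\begin{proof}
Write $L=L(x)$, and put
\[
  q(x)\coloneqq\frac{u(x)}{x},\qquad J(x)\coloneqq\int_x^\nu\frac{u'(y)}{y}\dd y.
\]
By Lemmas~\ref{lem:size} and~\ref{lem:slope}, we have $q\asymp L$, $u'=O(L)$ and $J=O(L^2)$.

In view of \eqref{eq:Psitail}, the function $\Psi(\tau)-2\tau^{-1}\mathbf 1_{(1,\infty)}(\tau)$ is integrable against $1+|\log\tau|$. Since $0\leq u'(\tau x)\lesssim L+|\log\tau|$, the integral in \eqref{eq:diff} equals $2J+O(L)$. The left-hand side of \eqref{eq:diff} is $2uu'+O(x^2L^3)$, and so
\[
  uu'=xJ+O(xL).
\]
Because $xJ'=-u'$, it follows that $(u^2-x^2J)'=O(xL)$. Integration from zero gives $u^2=x^2J+O(x^2L)$. We have thus shown that
\[
  qu'=J+O(L)\qquad\text{and}\qquad q^2=J+O(L).
\]
As $q\asymp L$, these relations imply that $u'=q+O(1)$ and $\sqrt J=q+O(1)$. Consequently, for small $x$,
\[
  -x\frac{\dd}{\dd x}\sqrt J=\frac{u'}{2\sqrt J}=\frac12+O\Bigl(\frac1L\Bigr).
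\]
Integrating against $\dd x/x$ yields $\sqrt J=L/2+O(\log L)$, and the same then holds for $q$ and $u'$.
\end{proof}

\subsection{The bidirectional Whitham equation}
We recall from \cite[Section 4.2]{EMV} how the result applies to \eqref{eq:bidirectional}. The steady waves of speed $c>0$ in \cite{EJC} satisfy
\[
  K_B*v=v(c-v)(c-v/2),\qquad\varphi=cv-v^2/2,
\]
where $\varphi$ is the surface profile. The highest one is even, attains its maximum $v(0)=(1-1/\sqrt3)c$ at the origin, and is smooth and decreasing on a half-period. The function $u=\frac{\sqrt3\pi c}{2}(v(0)-v)$ solves \eqref{eq:main} with
\[
  n(t)=\frac{2t}{3\pi c^2},\qquad K(x)=\pi K_B(x)=\log\coth\frac{\pi|x|}{4},
\]
and Assumptions~\ref{ass:n}--\ref{ass:u} hold with $S=L$. Proposition~\ref{prop:log} then gives the following.

\begin{corollary}
For this wave, both $(c^2/3-\varphi(x))/x$ and $-\varphi'(x)$ equal
\[
  \frac{1}{3\pi}\log(1/x)+O(\log\log(1/x))\qquad\text{as }x\searrow0.
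\]
\end{corollary}

\section{Homogeneous kernel}\label{sec:hom}

Let now $S=H_s$ with $s\in(0,1)$. We first complement Lemma~\ref{lem:slope} with a lower bound. By Lemma~\ref{lem:size}, there is a $\lambda\in(0,1)$ such that $u(x)-u(\lambda x)\gtrsim x^s$ on $(0,\nu]$. Since $\Psi$ has a positive lower bound on $[\lambda,1)$, the first term on the right of \eqref{eq:diff} is
\[
  \gtrsim x^{s-1}\bigl(u(x)-u(\lambda x)\bigr)\gtrsim x^{2s-1}.
\]
This dominates the error $O(x)$ for small $x$, and $N'(u(x))\asymp x^s$. Hence $u'(x)\asymp x^{s-1}$ on some interval $(0,\mu]$ with $\mu\leq\nu/2$.

On $(0,\mu]$, define
\[
  g(x)\coloneqq\frac{u(x)}{\beta_sx^s},\qquad h(x)\coloneqq\frac{u'(x)}{s\beta_sx^{s-1}}=g(x)+\frac{x}{s}g'(x),
\]
and set $h=1$ on $(\mu,\infty)$. Then $g\asymp1$ and $h\asymp1$. By \eqref{eq:Psitail}, the density $p$ of Lemma~\ref{lem:beta} satisfies
\begin{equation}\label{eq:ptail}
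  \int_0^\infty p(\tau)|\log\tau|\dd\tau<\infty,\qquad\int_z^\infty p(\tau)\dd\tau\lesssim z^{2s-2}\quad(z\geq1).
\end{equation}

We divide \eqref{eq:diff} by $2s\beta_s^2x^{2s-1}$. The left-hand side becomes $gh+O(x^s)$. The right-hand side becomes $\int_0^{\mu/x}p(\tau)h(\tau x)\dd\tau+O(x^{2-2s})$, where Lemma~\ref{lem:slope} and \eqref{eq:ptail} take care of $\tau>\mu/x$. Using \eqref{eq:ptail} once more, we arrive at
\begin{equation}\label{eq:gh}
  gh=Ph+O(x^\gamma)\quad\text{on }(0,\mu],\qquad\gamma\coloneqq\min(s,2-2s)>0,
\end{equation}
with $P$ as in \eqref{eq:P}.

\begin{proposition}\label{prop:hom}
Under Assumptions~\ref{ass:n}--\ref{ass:u} with $S=H_s$, we have $u(x)/x^s\to\beta_s$ as $x\searrow0$.
\end{proposition}
\begin{proof}
The function $f\coloneqq h-\log h$ is bounded. Since $z\mapsto z-\log z$ lies above its tangent lines,
\[
  f(\tau x)-f(x)\geq\Bigl(1-\frac1{h(x)}\Bigr)\bigl(h(\tau x)-h(x)\bigr).
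\]
Averaging against $p$ and inserting \eqref{eq:gh}, we find on $(0,\mu]$ that
\begin{equation}\label{eq:key}
\begin{aligned}
  Pf-f\geq\Bigl(1-\frac1h\Bigr)(Ph-h)&=(h-1)(g-1)+O(x^\gamma)\\
  &=(g-1)^2+\frac{x}{2s}\frac{\dd}{\dd x}(g-1)^2+O(x^\gamma).
\end{aligned}
\end{equation}
We integrate \eqref{eq:key} over $(a,\mu)$ against $\dd x/x$. For every $\tau>0$,
\[
  \biggl|\int_a^\mu\bigl(f(\tau x)-f(x)\bigr)\frac{\dd x}{x}\biggr|
  =\biggl|\int_\mu^{\tau\mu}f(x)\frac{\dd x}{x}-\int_a^{\tau a}f(x)\frac{\dd x}{x}\biggr|\leq2\|f\|_\infty|\log\tau|.
\]
By Fubini's theorem and \eqref{eq:ptail}, the integral of $Pf-f$ is therefore bounded independently of $a$. So are the integrals of the last two terms in \eqref{eq:key}, because $g$ is bounded and $\gamma>0$. Letting $a\searrow0$, we obtain
\[
  \int_0^\mu(g(x)-1)^2\frac{\dd x}{x}<\infty.
\]
Moreover, $xg'=s(h-g)$ is bounded. As a function of $t=\log(1/x)$, the square $(g-1)^2$ is thus integrable and Lipschitz on a half-line. Such a function tends to zero at infinity (Barb\u{a}lat's lemma), and so $g(x)\to1$.
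\end{proof}

\subsection{The limit for the derivative}
The limit of $g$ gives weak convergence of the dilates of $h$, and \eqref{eq:gh} upgrades this to a pointwise limit.

\begin{proposition}\label{prop:homder}
Under Assumptions~\ref{ass:n}--\ref{ass:u} with $S=H_s$, we have $u'(x)/x^{s-1}\to s\beta_s$ as $x\searrow0$.
\end{proposition}
\begin{proof}
For $0<a<b$ and $x\leq\mu/b$,
\[
  \int_a^bs\tau^{s-1}\bigl(h(\tau x)-1\bigr)\dd\tau=b^s\bigl(g(bx)-1\bigr)-a^s\bigl(g(ax)-1\bigr),
\]
which tends to zero with $x$ by Proposition~\ref{prop:hom}. The functions $\tau^{s-1}\mathbf 1_{(a,b)}(\tau)$ span a dense subspace of $L^1(0,\infty)$, and $h$ is bounded. It follows that
\[
  Ph(x)-1=\int_0^\infty p(\tau)\bigl(h(\tau x)-1\bigr)\dd\tau\to0.
\]
By \eqref{eq:gh} and Proposition~\ref{prop:hom}, we conclude that $h(x)\to1$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
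For smooth kernels and $n=0$, Lien \cite[Theorem 2.1]{Lien} obtains the asymptotics of all derivatives of $u$ when $s\in[0.35,1)$. It is noted there that this restriction enters only through the limit of $u(x)/x^s$. Proposition~\ref{prop:hom} supplies that limit for every $s\in(0,1)$.
\end{remark}

\subsection{The Whitham equation}
The steady waves of speed $c$ for \eqref{eq:whitham} can be normalised to satisfy $K_W*\varphi=\varphi(c-\varphi)$. The highest waves of \cite{EW,TWW,ENW} are even, attain their maximum $\varphi(0)=c/2$ at the origin, and are smooth and decreasing immediately to the right of it. The function $u=\sqrt{2\pi}(c/2-\varphi)$ solves \eqref{eq:main} with $n=0$ and $K=\sqrt{2\pi}K_W$. This kernel satisfies Assumption~\ref{ass:K} with $S=H_{1/2}$; see \cite{EW} and \cite[Section 5.2]{EMV}. We therefore recover the following result of \cite{EMV}.

\begin{corollary}
For these waves,
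\[
  \frac c2-\varphi(x)\sim\sqrt{\frac\pi8}\,x^{1/2}\qquad\text{and}\qquad\varphi'(x)\sim-\frac12\sqrt{\frac\pi8}\,x^{-1/2}
\]
as $x\searrow0$.
\end{corollary}

\end{document}
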